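# Entanglement negativity on the way to a nonequilibrium steady state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two free-fermion half-chains at different temperatures and chemical potentials are joined at time zero. We determine the entanglement negativity and the Rényi mutual information of two intervals throughout the subsequent evolution, away from the edges of the light cone, with an error that vanishes for large lengths and times. Each equals the same quantity for the initial state in momentum space, plus a lattice correction that depends only on the gap and on the ray $\xi=x/t$. Up to a bounded term, the result is $\sigma(\xi)\ln[1+\min(\ell_1,\ell_2,t)/(d+1)]$ for lengths $\ell_1,\ell_2$ and gap $d$, with an explicit prefactor. The known steady-state law is the case $t=\infty$. The derivation is rigorous and uses no replicas. The logarithmic law extends to the gapped XY chain and, for adjacent intervals, to the ordinary negativity of the spins.

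## I. Introduction

Correlations in equilibrium states of local Hamiltonians are usually confined to the boundary between two regions [1]. At positive temperature this area law is a theorem for the mutual information [2]. The quantum part of the correlations can be measured by the logarithmic negativity [3]. Its fermionic version [4,5] is computable for Gaussian states, where exact formulas and area laws are available [6].

A current can destroy the area law. When two hopping chains at different temperatures are joined, a nonequilibrium steady state (NESS) forms around the junction [7]. Its mutual information grows logarithmically with the interval length [8], and the same holds for the Ising chain [9]. Eisler [10] found the corresponding prefactor for the negativity, by replacing the occupation function with a piecewise constant one and continuing analytically in a replica index. Steady states with an impurity were treated in [11].

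Much less is known about how these correlations build up. Logarithmic growth in time was observed numerically in [8–10], but the Fisher–Hartwig methods used there require translation invariance. For disjoint intervals, Ref. [10] left the time dependence undetermined. The analytic results we know of concern other settings: conformal field theory at two temperatures [12], the pure domain wall [13,14], and the statistics of the transferred charge [15].

Here we solve the time-dependent problem for general dispersion relations. We prove the logarithmic growth, find how its prefactor depends on the ray, and obtain the scaling function that connects it to the steady state. The formula of [10], and its conjectured extension to unequal chemical potentials, follow as special cases. Two ideas behind the proof are classical. Free expansion maps momenta to positions, as used for the entanglement of released Fermi gases in [16], and a corner in phase space produces a logarithm [17]. We combine them through an exact decomposition of the correlations into length scales.

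Section II introduces the model, and Sec. III expresses both measures through one determinant. The main results, Theorems 1 and 2, are derived in Sec. IV and applied in Sec. V. Section VI contains a discussion, and two appendices supply the technical steps.

## II. Model and setup

The one-particle Hamiltonian on $\ell^2(\mathbb Z)$ is $h=\epsilon(k)$, where $\epsilon$ is real-analytic, periodic and not constant. The group velocity is $v=\epsilon'$. We use $\hat\psi(k)=\sum_xe^{-ikx}\psi(x)$, so the position operator is $X=i\partial_k$. An operator $O$ has the kernel $O(k,k')=\sum_{xy}e^{-ikx}O_{xy}e^{ik'y}$ with respect to $dk'/2\pi$, and we write $O(t)=e^{-iht}Oe^{iht}$.

A number-conserving Gaussian state is described by $G_{xy}=2\langle c_y^\dagger c_x\rangle-\delta_{xy}$, which evolves into $G(t)$. We assume

$$G=P_l\,g_l(k)+P_r\,g_r(k)+K,\qquad \|G\|\le q<1. \tag{1}$$

Here $P_l$ and $P_r$ project on $x\le0$ and $x\ge1$, the functions $g_{l,r}$ are smooth, and $K_{xy}$ decays faster than any power of $|x|+|y|$. The norm bound excludes zero temperature and implies $|g_{l,r}|\le q$.

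The main example is the hopping chain with both halves in Gibbs states,

$$\epsilon(k)=-\cos k,\qquad g_{l,r}(k)=\tanh\frac{\beta_{l,r}(\cos k+\mu_{l,r})}{2}. \tag{2}$$

In terms of Fourier coefficients, $G_{xy}=\hat g_r(x-y)-\hat g_r(x+y)$ for $x,y\ge1$, with the mirror formula on the left. Thus (1) holds. Reference [10] has $\mu_l=\mu_r=0$.

We consider the intervals $A_1=(x_0,x_1]$ and $A_2=(x_2,x_3]$ at time $t\ge1$. Their lengths are $\ell_1,\ell_2$ and their gap is $d=x_2-x_1\ge0$. We set

$$\ell=\min(\ell_1,\ell_2),\quad L=\min(\ell,t),\quad r_-=d+1,\quad r_+=\max(r_-,L). \tag{3}$$

The gap lies on the ray $\xi=x_1/t$. A ray is *regular* if $v'_a:=v'(k_a)\neq0$ at every solution $k_a$ of $v(k)=\xi$. Only finitely many rays fail this condition, and for (2) they are $\xi=\pm1$.

Throughout, $\xi$ belongs to a fixed compact set $\Xi$ of regular rays. Constants $c$ and exponents $\nu\in(0,1/2]$ may change from line to line. They depend on $\epsilon$, $G$, $\Xi$ and the Rényi index, but never on $t$ or the intervals.

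The basic dynamical identity is

$$e^{iht}Xe^{-iht}=X+tv. \tag{4}$$

As $t\to\infty$, $v\pm X/t\to v$ in the strong resolvent sense. Since $v$ has no eigenvalues, spectral projections on intervals with convergent endpoints converge strongly [18]. In particular, if $x_1/t\to\xi$ and the origin is moved to $x_1$, then $G(t)$ converges strongly to multiplication by

$$g_\xi=g_l\,\theta(v-\xi)+g_r\,\theta(\xi-v). \tag{5}$$

The term $K(t)$ drops out by the propagator estimate (B1). The NESS is $g_0$.

## III. Negativity and mutual information

### A. Determinant representation

Let $\chi_j$ project on $A_j$, and put $G_{ij}=\chi_iG\chi_j$ for the state under consideration. Define

$$W(z_1,z_2)=\ln\det\left[1-(z_1-G_{11})^{-1}G_{12}(z_2-G_{22})^{-1}G_{21}\right]. \tag{6}$$

The fermionic negativity and the Rényi mutual information of index $\alpha>0$ are

$$\mathcal E=\mathrm{Re}\int_0^{2\pi}\frac{d\theta}{2\pi}\,W(e^{i\theta},-e^{-i\theta}),\qquad \mathcal I_\alpha=\oint\frac{dz}{2\pi i}\,s_\alpha'(z)\,W(z,z). \tag{7}$$

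Here $s_\alpha(z)=\frac1{1-\alpha}\ln[(\frac{1+z}2)^\alpha+(\frac{1-z}2)^\alpha]$, with the usual limit at $\alpha=1$, and the contour closely surrounds $[-q,q]$. The second formula is the residue theorem. The first is essentially Jensen's formula for the twisted characteristic polynomial of Matsuda and Gong [6], and is derived in Appendix A.

We write $\mathcal M$ for either quantity. Equations (6) and (7) define $\mathcal M$ for any two mutually orthogonal projections such that $G_{12}$ is trace class.

Put $G_\lambda=G_{11}+G_{22}+\lambda(G_{12}+G_{21})$. For $0\le\lambda\le1$ this is a convex combination of the unitarily equivalent operators $G_{\pm1}$, so $\|G_\lambda\|\le q$. With $Z=z_1\chi_1+z_2\chi_2$, the branch in (6) is fixed by

$$W=-\int_0^1\mathrm{Tr}\left[(Z-G_\lambda)^{-1}(G_{12}+G_{21})\right]d\lambda.$$

Hence

$$\mathcal M=\mathrm{Re\,Tr}(BG_{12}),\qquad B=-2\int_0^1d\lambda\begin{cases}\int_0^{2\pi}\frac{d\theta}{2\pi}(Z_\theta-G_\lambda)^{-1}&\text{for }\mathcal E,\\[2pt] s_\alpha'(G_\lambda)&\text{for }\mathcal I_\alpha,\end{cases} \tag{8}$$

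where $Z_\theta=e^{i\theta}\chi_1-e^{-i\theta}\chi_2$.

Expand the resolvent in a Neumann series, or $s'_\alpha$ in Chebyshev polynomials on $[-q,q]$. This gives $B=\sum_nB_n$ with $\|B_n\|\le cq_1^n$ for some $q_1<1$. Each $B_n$ is a fixed combination of products of at most $c(n+1)$ factors $G,\chi_1,\chi_2$, and the absolute values of its coefficients sum to at most $c^{n+1}$. Thus $\|B\|\le c$, and $B$ converges strongly whenever $G,\chi_1,\chi_2$ do.

### B. Constant occupations

One case can be solved exactly. Take $G=uP_r+wP_l$ with constants $u,w$, and let $\chi_j$ project on sets $\Omega_j$ of *momenta*, which are finite unions of arcs with disjoint closures. Appendix A gives

$$W=-\frac{\mathcal L}{4\pi^2}\ln\frac{z_1-u}{z_1-w}\,\ln\frac{z_2-u}{z_2-w},\qquad \mathcal L=\int_{\Omega_1}\!\int_{\Omega_2}\frac{dk\,dk'}{4\sin^2\frac{k-k'}2}. \tag{9}$$

Write each logarithm as $\int_u^wdx/(z-x)$ and insert into (7). Then

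$$\mathcal M=\varsigma(u,w)\,\mathcal L, \tag{10}$$

where for the negativity

$$\varsigma(u,w)=\frac1{4\pi^2}\int_u^w\!\!\int_u^w\frac{dx\,dy}{1+xy}=\frac{2\,\mathrm{Li}_2(-uw)-\mathrm{Li}_2(-u^2)-\mathrm{Li}_2(-w^2)}{4\pi^2}, \tag{11}$$

and for the mutual information

$$\varsigma(u,w)=-\frac1{4\pi^2}\int_u^w\!\!\int_u^w\frac{s_\alpha'(x)-s_\alpha'(y)}{x-y}\,dx\,dy. \tag{12}$$

The Cayley transform carries this result to $L^2(\mathbb R,dy)$, with $p=-i\partial_y$. For $G=u\,\theta(p)+w\,\theta(-p)$ and two separated intervals in $y$, Eq. (10) holds with $\mathcal L=\iint dy\,dy'/(y-y')^2$.

## IV. Time evolution

### A. Decomposition into length scales

Let $G^{(0)}=G$ and $G^{(j+1)}=[X,G^{(j)}]$. These bounded operators have the same structure as (1). The commutators $N_j=[v,G^{(j)}]$ therefore have rapidly decaying matrix elements. Equation (4) gives

$$(x-y)\,G^{(j)}(t)_{xy}=G^{(j+1)}(t)_{xy}+t\,N_j(t)_{xy}. \tag{13}$$

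We use this three times for $x\in A_1$, $y\in A_2$, together with

$$\frac1{(y-x)^{j+1}}=\frac1{j!}\int_0^\infty r^{-j-1}e^{-(y-x)/r}\,\frac{dr}r.$$

Set $E_r=e^{-|X-x_1|/r}$ and $S_j(r)=\frac tr\,\chi_1E_rN_j(t)E_r\chi_2$. The result is the exact identity

$$\chi_1G(t)\chi_2=T-\int_0^\infty S_0\,\frac{dr}r,\qquad T=T_3+\int_0^\infty\Big(\frac{S_1}{r}-\frac{S_2}{2r^2}\Big)\frac{dr}r, \tag{14}$$

where $T_3$ has the entries $G^{(3)}(t)_{xy}/(x-y)^3$ on $A_1\times A_2$. Appendix B proves the trace-norm bounds

$$\|S_j(r)\|_1\le c\,(1+1/r)\,e^{-r_-/2r}\quad(r>0),\qquad \|S_j(r)\|_1\le c\,(r_+/r)^{1/2}\quad(r\ge1). \tag{15}$$

Summing entries gives $\|T_3\|_1\le c/r_-$, and so $\|T\|_1\le c/r_-$. By (8),

$$\mathcal M=\mathrm{Re\,Tr}(BT)+\int_0^\infty\omega(r)\,\frac{dr}r,\qquad \omega(r)=-\mathrm{Re\,Tr}[BS_0(r)]. \tag{16}$$

The density $\omega(r)$ is the contribution of the length scale $r$.

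### B. Logarithmic growth

For $1\ll r\ll t$, only the jumps of $g_\xi$ matter. To each $k_a$ we attach the operator

$$G_a=g_l(k_a)\,\theta(v_a'p)+g_r(k_a)\,\theta(-v_a'p) \tag{17}$$

on $L^2(\mathbb R)$. Its off-diagonal kernel is $iJ_a/2\pi(y-y')$, with $J_a=\mathrm{sgn}(v'_a)\,(g_l-g_r)(k_a)$.

Let $\tilde A_1=(x_0,x_1]$ and $\tilde A_2=(x_2+1,x_3+1]$ be real intervals, whose gap $r_-$ is always positive. Rescale them to $I_j=(\tilde A_j-x_1)/r$. Let $B_a$ be the operator (8) built from $G_a$ and $1_{I_j}$, and let $e_j(y)=1_{I_j}(y)\,e^{-|y|}$. Define

$$\omega^{\rm loc}(r)=-\sum_a\mathrm{Re}\Big[\frac{iJ_a}{2\pi}\langle e_2|B_a|e_1\rangle\Big]. \tag{18}$$

Since $G_a$ is dilation invariant, this is the density (16) of the continuum problem, in which $T$ is absent. By (10),

$$\int_0^\infty\omega^{\rm loc}(r)\,\frac{dr}r=-\sigma(\xi)\ln\eta, \tag{19}$$

with

$$\sigma(\xi)=\sum_{v(k_a)=\xi}\varsigma\big(g_l(k_a),g_r(k_a)\big),\qquad \eta=\frac{r_-(r_-+\ell_1+\ell_2)}{(r_-+\ell_1)(r_-+\ell_2)}. \tag{20}$$

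Let $\omega_*$ be the value of (18) when $I_1,I_2$ are the two half-lines. The central estimates, proved in Appendix B, are

$$\begin{aligned}|\omega(r)-\omega^{\rm loc}(r)|&\le c\,(1/r+r/t)^\nu&&(1\le r\le t),\\ |\omega^{\rm loc}(r)-\omega_*|&\le c\,(r_-/r+r/\ell)^\nu&&(r_-\le r\le\ell).\end{aligned} \tag{21}$$

Directly from (18) we also have $|\omega^{\rm loc}|\le c\min\{e^{-r_-/r},(\ell/r)^{1/2}\}$. For $\ell\gg r_-$, the left side of (19) is therefore $\omega_*\ln(\ell/r_-)+O(1)$. Comparison with the right side shows that $\omega_*=\sigma(\xi)$.

Now integrate (16). By (15), the scales outside $[r_-,r_+]$ contribute $O(1)$. Inside this range, (21) allows us to replace $\omega$ by $\sigma(\xi)$ at a cost $O(1)$. We have proved the following.

**Theorem 1.** *Uniformly in $t\ge1$, $\ell_1,\ell_2\ge1$, $d\ge0$ and $\xi\in\Xi$,*

$$\mathcal M=\sigma(\xi)\,\ln\Big[1+\frac{\min(\ell_1,\ell_2,t)}{d+1}\Big]+O(1). \tag{22}$$

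If $\xi=0$ is regular, uniformity lets us take $t\to\infty$, so (22) includes the NESS.

### C. Scaling function

To resolve the bounded term we need the scales $r\sim t$. Introduce the momenta of the particles that travel from the junction into each interval, and evaluate (7) for the *initial* state on these sets:

$$\Omega_j=\{k:\ tv(k)\in\tilde A_j\},\qquad F=\mathcal M(G;\Omega_1,\Omega_2). \tag{23}$$

This is a function of the four endpoints of $\tilde A_1,\tilde A_2$ divided by $t$.

Let $\chi_j^F=1_{\Omega_j}$ and $E^F_r=e^{-|tv-x_1|/r}$. Solving $[v,G]=N_0$ between the two sets gives

$$\chi_1^FG\chi_2^F=-\int_0^\infty S^F\,\frac{dr}r,\qquad S^F=\frac tr\,\chi_1^FE_r^FN_0E_r^F\chi_2^F. \tag{24}$$

This operator is trace class. Hence $F=\int_0^\infty\omega^F\,dr/r$, with $\omega^F=-\mathrm{Re\,Tr}(B^FS^F)$.

In the Heisenberg picture, (4) shows that $\omega$ is given by the same expression with $v$ replaced by $v+X/t$ in the projections and exponentials. Suppose that $t\to\infty$, that $r/t$ is fixed, and that all $x_j/t$ converge in $[-\infty,\infty]$. The projections and exponentials in the two expressions then have the same strong limits. Since $N_0$ is a fixed trace-class operator, *$\omega(r)$ and $\omega^F(r)$ converge to the same limit*.

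In particular, multiplying $t$, $r$ and the endpoints of $\tilde A_j$ by an integer $n\to\infty$ turns $\omega$ into $\omega^F$. Thus $\omega^F$ inherits (15) and (21) without the terms $1/r$:

$$|\omega^F|\le c\min\{e^{-r_-/2r},(r_+/r)^{1/2}\},\qquad |\omega^F-\omega^{\rm loc}|\le c\,(r/t)^\nu\quad(r\le t). \tag{25}$$

We now compare $\mathcal M$ and $F$ as $L\to\infty$. For a uniform statement it suffices to treat sequences along which the $x_j/t$ converge and $d$ is either constant or divergent. Fix a large $r_0$ and split

$$\mathcal M-F=\mathrm{Re\,Tr}(BT)+\int_0^\infty(\omega-\omega^F)\,\frac{dr}r$$

into three parts.

*Large scales, $r>t/r_0$.* Both densities are bounded by $ct/r$ and have the same limit at fixed $r/t$. This part tends to zero.

*Intermediate scales, $r_0<r<t/r_0$.* By (21) and (25), this part is $O(r_0^{-\nu})$.

*Small scales, $r<r_0$, together with $T$.* If $d\to\infty$, this part vanishes by (15) and (25). If $d$ is constant, move the origin to $x_1$. As in (5), every $G^{(j)}(t)$ converges strongly, and so does $B$. By (13), the entries of $tN_j(t)$ converge and are bounded by $c(1+|x-y|)$. Hence $S_j(r)$ and $T_3$ converge in trace norm. Also $\omega^F(r)$ converges to $\omega^{\rm loc}(r)$ with $\ell_1=\ell_2=\infty$. Dominated convergence gives a limit that depends only on $d$, $r_0$ and the limiting ray.

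By the bound on intermediate scales, this last limit converges as $r_0\to\infty$, to a number $\Delta_d(\xi)$. It is continuous in $\xi$, because the argument applies to every sequence with $x_1/t\to\xi$. Choosing $r_0=\sqrt{r_-}$ gives $|\Delta_d|\le cr_-^{-\nu}$.

Two limits of $F$ follow from (25).

First let $r_+<t$, and integrate $\omega^F-\omega^{\rm loc}$. Below $\sqrt{r_+t}$ use the second bound in (25), and above it bound each density by $c(r_+/r)^{1/2}$. The integral is $O((r_+/t)^\nu)$.

Next let $r_-/t\to0$ and $\ell_j/t\to\lambda_j>0$, with $\xi$ convergent. Split the integral of $\omega^F-\sigma(\xi)1_{r_-<r<t}$ at $\sqrt{r_-t}$. The lower part converges in the variable $r/r_-$ and the upper part in the variable $r/t$. In both cases (21) and (25) provide an integrable majorant.

Altogether we obtain the main result.

**Theorem 2.** *As $\min(\ell_1,\ell_2,t)\to\infty$, uniformly in the ratios of these three quantities, in $d\ge0$ and in $\xi\in\Xi$,*

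$$\mathcal M=F+\Delta_d(\xi)+o(1),\qquad |\Delta_d(\xi)|\le c\,(d+1)^{-\nu}. \tag{26}$$

*If $r_+<t$, then*

$$F=-\sigma(\xi)\ln\eta+O\big((r_+/t)^\nu\big). \tag{27}$$

*If $(d+1)/t\to0$, $\xi\to\xi_\infty$ and $\ell_j/t\to\lambda_j>0$, then*

$$F=\sigma(\xi)\ln\frac t{d+1}+F_0(\xi_\infty,\lambda_1,\lambda_2)+o(1), \tag{28}$$

*where $F_0$ depends on $\lambda_1,\lambda_2$ only through the limiting sets $\Omega_1,\Omega_2$.*

Sending $t\to\infty$ first in (26) and (27) identifies the lattice correction. It is the limit of $\mathcal M+\sigma(\xi)\ln\eta$ as $\ell\to\infty$ in the translation-invariant state $g_\xi$.

## V. Applications

### A. Adjacent intervals

For the hopping chain (2), $\sigma(\xi)$ vanishes for $|\xi|>1$. Inside the light cone,

$$\sigma(\xi)=\sum_\pm\varsigma\Big(\tanh\frac{\beta_l(\mu_l\pm\sqrt{1-\xi^2})}2,\ \tanh\frac{\beta_r(\mu_r\pm\sqrt{1-\xi^2})}2\Big). \tag{29}$$

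At $\xi=\mu_l=\mu_r=0$ this is the prefactor of [10], as checked in Appendix A. At $\xi=0$ with general chemical potentials it is the sum over two jumps conjectured there. For vanishing chemical potentials, moving to the ray $\xi$ amounts to multiplying both inverse temperatures by $\sqrt{1-\xi^2}$.

For two intervals of length $\ell\to\infty$ that touch at the junction, Theorem 2 gives

$$\mathcal M=\Delta_0(0)+o(1)+\begin{cases}\sigma(0)\ln t+F_0(0,\ell/t,\ell/t),&\ell/t\text{ fixed},\\ \sigma(0)\ln(\ell/2),&t=\infty.\end{cases} \tag{30}$$

For $t\le\ell$ the sets $\Omega_j$ are half circles, so $F_0$ is constant. This proves the ansatz $\sigma\ln t+\mathrm{const}$ of [8,10]. The difference between the two lines depends only on $t/\ell$, which proves the data collapse observed in [8].

### B. Disjoint intervals

Place two intervals of length $\ell$ symmetrically about the junction, and let $t\to\infty$ at fixed $\ell/t$ and fixed $d/t\ne0,2$. Then $\mathcal M\to F$, with $\Omega_2=-\Omega_1=\{k:\sin\theta_1<\sin k<\sin\theta_2\}$ and

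$$\sin\theta_1=\min\Big(1,\frac d{2t}\Big),\qquad \sin\theta_2=\min\Big(1,\frac{\ell+d/2}t\Big).$$

Thus $F=0$ for $t<d/2$. In the window $d/2<t<\ell+d/2$, which was left open in [10], $F$ depends only on $d/t$. The negativity is nondecreasing there, because the sets $\Omega_j$ grow and discarding sites cannot increase $\mathcal E$ [5].

The kernel entering $F$ is explicit. The initial state commutes with the decoupled Hamiltonian, so $[h,G]$ involves only the junction bond. This gives

$$G(k,k')=\frac{f_r(k)-\overline{f_r(k')}+e^{-i(k-k')}\big[\overline{f_l(k)}-f_l(k')\big]}{2(\cos k'-\cos k)}, \tag{31}$$

where $f_{l,r}(k)=\sum_{x\ge1}e^{-ikx}[\hat g_{l,r}(x-1)-\hat g_{l,r}(x+1)]$.

At high temperature and $\mu_{l,r}=0$, Eq. (7) reduces to $\mathcal E=\mathrm{Tr}(G_{12}G_{21})+O(\beta^4)$, in line with the quadratic law of [21]. Here $f_{l,r}=\beta_{l,r}e^{-2ik}/4+O(\beta^3)$, so to leading order

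$$|G(k,k')|^2=\frac{\cos^2\frac{k+k'}2}{16}\left[\frac{(\beta_l-\beta_r)^2}{\sin^2\frac{k-k'}2}+4\beta_l\beta_r\right].$$

Integrating over $\Omega_1\times\Omega_2$ in the window above, with $\cos\phi=d/2t$, we find

$$F=\frac{(\beta_l-\beta_r)^2}{16\pi^2}\big[\phi\sin2\phi-(1+2\ln\cos\phi)\sin^2\phi\big]+\frac{\beta_l\beta_r}{8\pi^2}\big(\phi^2+\sin^2\phi\big)+O(\beta^4). \tag{32}$$

For $t\gg d$ the first term grows as $(\beta_l-\beta_r)^2\ln(t/d)/8\pi^2$, in agreement with (29). The second survives at equal temperatures and comes from switching on the bond.

For a product state with constant $g_l,g_r$, that is, a partially polarized domain wall, (10) gives both measures in closed form at all times:

$$F=2\varsigma(g_l,g_r)\,\ln\frac{\sin^2\frac{\theta_1+\theta_2}2}{\sin\theta_1\,\sin\theta_2\,\cos^2\frac{\theta_2-\theta_1}2}. \tag{33}$$

This equals $4\varsigma\ln(2t/d)$ in the window, and tends to $-2\varsigma\ln\eta$ for $t\gg\ell+d$.

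### C. Spin chains

Consider the XY chain with quasiparticle energy $\Lambda(k)=[(h_z-\cos k)^2+\gamma^2\sin^2k]^{1/2}$, assumed positive and not constant. Both halves start in Gibbs states. For the Jordan–Wigner fermions, $\mathcal M$ is one half of (7) evaluated on the Nambu covariance matrix [4,19].

We use the stability of $\mathcal M$ under trace-class perturbations. By Appendix A, $\mathcal E$ is the average of $\ln|\det(1-Z_\theta^\dagger G)|$, which changes by at most $1/(1-q)$ times the trace norm of the change in $Z_\theta^\dagger G$. Likewise $\mathcal I_\alpha$ is a combination of three terms $\mathrm{Tr}[s_\alpha(\chi G\chi)-s_\alpha(0)]$, each Lipschitz in trace norm.

Cutting a bond changes $h$ by finite rank. By Cauchy's formula and the resolvent identity, $G$ therefore differs from $P_lg_lP_l+P_rg_rP_r$, with $g_{l,r}=-\tanh(\beta_{l,r}h/2)$, by a trace-class operator. A smooth periodic unitary $\mathcal U(k)$ diagonalizes $h$, and $\|[\mathcal U,\chi]\|_1\le c$ for the projection $\chi$ on any interval or half-line.

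Up to $O(1)$, the problem thus splits into two copies of (1) with dispersions $\pm\Lambda$. They contribute equally, since $\Lambda$ is even and $\varsigma(-u,-w)=\varsigma(u,w)$. Hence (22) holds with

$$\sigma(\xi)=\sum_{\Lambda'(k)=\xi}\varsigma\Big(\tanh\frac{\beta_l\Lambda(k)}2,\ \tanh\frac{\beta_r\Lambda(k)}2\Big). \tag{34}$$

This covers the growth of the mutual information seen numerically in [9], and gives the XY negativity asked for in [10].

For adjacent intervals, the ordinary partial transpose of the spin state is $\rho^{T_2}=\frac{1-i}2O_++\frac{1+i}2O_-$ [22]. Here $O_\pm$ are the partially time-reversed operators, with $\|O_\pm\|_1=e^{\mathcal E}$. This gives the known bound $\mathcal E_{\rm spin}\le\mathcal E+\ln\sqrt2$ [19,23].

Conjugation by the parity $\Pi$ of $A_2$ exchanges $O_+$ and $O_-$. Hence $O_+=\frac{1+i}2\rho^{T_2}+\frac{1-i}2\Pi\rho^{T_2}\Pi$, which gives the converse bound:

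$$|\mathcal E_{\rm spin}-\mathcal E|\le\ln\sqrt2. \tag{35}$$

So (22) with $d=0$ also holds for the spin negativity of the XX and XY chains. On every regular ray where some $g_l(k_a)\ne g_r(k_a)$, this negativity diverges, however high the two temperatures are.

## VI. Discussion

The correlations between two intervals come from three ranges of length scales. The lattice scale gives $\Delta_d$, which is fixed by the local stationary state. Intermediate scales give the logarithm, which sees only the jumps of that state. The ballistic scale retains the initial state, including its structure at the junction, through (31). Time and length act as alternative cutoffs on the same intermediate range, which explains why they share a prefactor.

The difference between $\mathcal E$ and $\frac12\mathcal I_{1/2}$ found in [10] is already present during the growth. At high temperature, (11) and (12) show that their prefactors have ratio four.

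Several cases are not covered. The constants deteriorate as $q\to1$, so zero temperature is excluded, as are the edges of the light cone and the critical XY chain. For the gapped XY chain we have proved only the analogue of Theorem 1. For the spin negativity we have treated only adjacent intervals. Finally, $F$ is in general an integral of a Fredholm determinant, and we have no closed form for $\Delta_d$.

## Appendix A: Determinant formulas

**The negativity.** Restrict all operators to $A_1\cup A_2$ and put $R=\chi_1-\chi_2$. The standard Gaussian formula [4,19], in the form obtained in Appendix A of [10], is

$$\mathcal E=\frac12\ln\det\frac{1+G^2}2+\sum_j\ln\big(\sqrt{n_j}+\sqrt{1-n_j}\big),$$

where $n_j\in[0,1]$ are the eigenvalues of $\frac12(1+G^2)^{-1}(R-G)^2$.

Since $Z_\theta=R\cos\theta+i\sin\theta$ and $(R-G)^2+(R+G)^2=2(1+G^2)$,

$$\begin{aligned}|\det(Z_\theta-G)|^2&=\det\big[\cos^2\tfrac\theta2\,(R-G)^2+\sin^2\tfrac\theta2\,(R+G)^2\big]\\&=\det\big[2(1+G^2)\big]\prod_j\big[n_j\cos^2\tfrac\theta2+(1-n_j)\sin^2\tfrac\theta2\big].\end{aligned}$$

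For $a,b\ge0$, the average of $\ln(a^2\cos^2\frac\theta2+b^2\sin^2\frac\theta2)$ is $2\ln\frac{a+b}2$. Hence $\mathcal E$ is the average of $\ln|\det(Z_\theta-G)|$. The same average vanishes for $G_{11}\oplus G_{22}$, by Jensen's formula. Subtracting it and taking a Schur complement gives (7).

**Constant occupations.** By analyticity it suffices to prove (9) for large $|z_j|$. Put

$$f_j=1_{\Omega_j}\ln\frac{z_j-u}{z_j-w},\qquad \mathcal T(f)=P_rfP_r.$$

We have $z-G=(z-w)[1+(\frac{z-u}{z-w}-1)P_r]$ and $f_1f_2=0$. A cyclic rearrangement of (6) then gives

$$\begin{aligned}e^W&=\det\big[1-\mathcal T(e^{f_1})^{-1}\mathcal T(e^{f_1}-1)\mathcal T(e^{f_2}-1)\mathcal T(e^{f_2})^{-1}\big]\\&=\det\big[\mathcal T(e^{f_1})^{-1}\mathcal T(e^{f_1+f_2})\mathcal T(e^{f_2})^{-1}\big].\end{aligned}$$

For smooth $f_1,f_2$, the last determinant equals $\exp\mathrm{Tr}[\mathcal T(f_1f_2)-\mathcal T(f_1)\mathcal T(f_2)]$. This is the standard consequence of Wiener–Hopf factorization and the Helton–Howe–Pincus formula [20].

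Approximate our $f_j$ pointwise by small smooth functions supported in fixed disjoint closed sets. The inverses converge strongly. The products $\mathcal T(\cdot)\mathcal T(\cdot)$ converge in trace norm, because $P_r(k,k')=(e^{i(k-k')}-1)^{-1}$ is smooth between these sets. Thus $W=-\mathrm{Tr}(f_1P_rf_2P_r)$, which is (9).

**Comparison with Ref. [10].** Appendix B of that paper expresses its prefactor as

$$\pi^2\tilde\sigma=\int_w^u\frac{x}{1+x^2}\ln\frac{1+xu}{1+xw}\,dx-\frac12\mathrm{Re}\ln^2\frac{1+iu}{1+iw},$$

with $u=-g_r(0)$ and $w=-g_l(0)$. This function and $2\pi^2\varsigma(u,w)$ both vanish to second order at $u=w$. Both have the mixed derivative $-1/(1+uw)$. Hence $\tilde\sigma=2\varsigma$.

## Appendix B: Proof of the estimates (15) and (21)

### 1. Stationary phase

Choose $0<\rho\le1$ such that all rays within $3\rho$ of $\Xi$ are regular. For $|x-x_1|\le3\rho t$, continue $k_a$ to the solution $k_a(x)$ of $v(k)=x/t$. Put $\varphi_a(x)=xk_a(x)-t\epsilon(k_a(x))$, and extend it linearly outside this window. Then $\varphi_a'=k_a(x)$ in the window, and $|\varphi_a''|\le c/t$ everywhere.

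Treating $e^{-ikm}$ as an amplitude, stationary phase [24] gives, uniformly in the window,

$$\langle x|e^{-iht}|m\rangle=\sum_a\frac{e^{i\varphi_a(x)-imk_a(x)-i\pi\,\mathrm{sgn}(v_a')/4}}{\sqrt{2\pi t\,|v'(k_a(x))|}}+O\big(t^{-3/2}\langle m\rangle^4\big), \tag{B1}$$

where $\langle m\rangle=1+|m|$. Write

$$S_j=\sum_{mn}(N_j)_{mn}|U^{(1)}_m\rangle\langle U^{(2)}_n|,\qquad U_m^{(i)}=\sqrt{t/r}\;\chi_iE_re^{-iht}|m\rangle.$$

Using (B1) for $|x-x_1|\le\rho t$ and unitarity elsewhere,

$$\|U_m^{(i)}\|^2\le\frac{c\langle m\rangle^8}r\sum_{x\in A_i}e^{-2|x-x_1|/r}+\frac tre^{-2\rho t/r}\le c\langle m\rangle^8(1+1/r).$$

The second term is absent if $A_i$ lies within $\rho t$ of $x_1$. Since $E_r\chi_2\le e^{-r_-/2r}E_{2r}\chi_2$ and $N_j$ decays rapidly, the first bound in (15) follows.

For the second bound, let $r\ge1$. If $r_+\ge\rho t/2$, use $\|U_m^{(1)}\|^2\le t/r\le cr_+/r$. Otherwise the shorter interval has at most $r_+$ sites and lies within $\rho t$ of $x_1$. Its vector then satisfies $\|U_m^{(i)}\|^2\le c\langle m\rangle^8r_+/r$.

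### 2. Comparing two operators $B$

On $L^2(\mathbb R)$ define

$$\|\psi\|_\Sigma=\|\langle y\rangle^{1/4}\psi\|+\|\langle p\rangle^{1/4}\psi\|.$$

Multiplication by the indicator of an interval is uniformly bounded on $H^{1/4}$ [25]. Thus $1_I(y)$, $\theta(\pm p)$ and $G_a$ are uniformly bounded in this norm, and $\|e_j\|_\Sigma\le c$. The embedding $H^{1/4}\subset L^4$ and the weight give

$$\|1_I\psi\|\le c|I|^{1/4}\|\psi\|_\Sigma,\qquad \|1_{|y|>Q}\psi\|\le Q^{-1/4}\|\psi\|_\Sigma, \tag{B2}$$

and the same bounds hold in $p$.

Let $V$ be a contraction from $L^2(\mathbb R)$ into a space carrying a triple $(G,\chi_1,\chi_2)$. Let $(G',\chi'_1,\chi'_2)$ be a continuum triple of the kind just described. Suppose that $\|(OV-VO')\psi\|\le\delta\|\psi\|_\Sigma$ for each of the three corresponding pairs $O,O'$. Telescoping each product in $B_n$ gives

$$\|(BV-VB')\psi\|\le\sum_n\min\{cq_1^n,\,c^{n+1}\delta\}\,\|\psi\|_\Sigma\le c\,\delta^\nu\|\psi\|_\Sigma. \tag{B3}$$

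Take $V=1$ and compare $I_1,I_2$ with the half-lines, using (B2). This proves the second line of (21).

### 3. Embedding the continuum problem

Let $1\le r\le t$ and $\varepsilon=1/r+r/t$. Choose a smooth $0\le\zeta\le1$ that equals one on $[-\rho,\rho]$ and is supported in $[-2\rho,2\rho]$. Define the contraction

$$(V_a\psi)(x)=e^{i\varphi_a(x)}f(x),\qquad f(x)=\zeta\Big(\frac{x-x_1}t\Big)\frac1{\sqrt r}\int_0^1\psi\Big(\frac{x-x_1-s}r\Big)ds.$$

Then $\chi_1V_a=V_a1_{I_1}$ and $\chi_2V_a=V_a1_{I_2-1/r}$. By (B2), the shift by $1/r$ costs at most $c\varepsilon^{1/4}\|\psi\|_\Sigma$. We claim that also

$$\|(G(t)V_a-V_aG_a)\psi\|\le c\,\varepsilon^\nu\|\psi\|_\Sigma. \tag{B4}$$

We may assume that $\varepsilon$ is small.

*Smooth vectors.* Put $\|\psi\|_*=\|\psi\|_{H^2}+\|y\psi\|+\|y\psi'\|$. A smooth symbol $b(k)=\sum_jb_je^{ijk}$ acts as a rapidly convergent sum of shifts. Taylor expansion of $\varphi_a(x+j)$ and $f(x+j)$ gives

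$$b(k)V_a\psi=e^{i\varphi_a}\big[b(k_a(x))f-ib'(k_a(x))f'\big]+O(t^{-1}+r^{-2})\|\psi\|_{H^2}$$

in $\ell^2$ norm. For $b=g_{l,r}$, this yields $b(k)V_a\psi=b(k_a)V_a\psi+O(\varepsilon)\|\psi\|_*$.

For $b=v$ we have $tv(k_a(x))=x$ on the support of $f$, so the leading term cancels in $X-tv$. Therefore

$$\|(YV_a-V_ap)\psi\|\le c\,\varepsilon\|\psi\|_*,\qquad Y=-\frac r{tv_a'}\Big(X-tv-\frac12\Big). \tag{B5}$$

By (4), $P_l(t)=\theta(v_a'Y)$ and $P_r(t)=\theta(-v_a'Y)$. Finally, (B1) gives

$$\|K(t)V_a\psi\|\le ct^{-1/2}\|V_a\psi\|_{\ell^1}\le c\,\varepsilon^{1/2}\|\psi\|_*.$$

*The projections.* Suppose $\hat\phi\in H^1$ is supported in $[-Q,-1/Q]$. Differentiating $\theta(Y)e^{-sY}V_ae^{sp}\phi$ in $s$ gives

$$\theta(Y)V_a\phi=\int_0^\infty\theta(Y)e^{-sY}(YV_a-V_ap)\,e^{sp}\phi\;ds.$$

We have $\|e^{sp}\phi\|_*\le cQ^2(1+s)e^{-s/Q}\|\hat\phi\|_{H^1}$. By (B5), the integral has norm at most $c\varepsilon Q^4\|\hat\phi\|_{H^1}$. The same bound holds for $\theta(-Y)V_a\phi$ when $\hat\phi$ is supported in $[1/Q,Q]$.

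*General vectors.* Set $\phi=\kappa(p)1_{|y|\le Q}\psi$. Here $\kappa$ is a smooth cutoff supported in $1/Q\le|p|\le Q$, equal to one for $2/Q\le|p|\le Q/2$, with $|\kappa'|\le cQ$. Then $\|\hat\phi\|_{H^1}\le cQ\|\psi\|$, and (B2) gives $\|\psi-\phi\|\le cQ^{-1/4}\|\psi\|_\Sigma$.

Insert $G(t)=P_l(t)g_l+P_r(t)g_r+K(t)$ and combine the bounds above. The left side of (B4) is at most $c(Q^{-1/4}+\varepsilon^{1/2}Q^5)\|\psi\|_\Sigma$. The choice $Q=\varepsilon^{-1/12}$ proves (B4).

### 4. The density $\omega(r)$

Insert (B1) into $U_m^{(i)}$ and replace $k_a(x)$ by $k_a$ in the amplitudes, leaving the phases $\varphi_a$ unchanged. This gives

$$U_m^{(i)}=\sum_a\frac{e^{-imk_a-i\pi\,\mathrm{sgn}(v'_a)/4}}{\sqrt{2\pi|v_a'|}}\,V_ae_i+O\big(\langle m\rangle^4\varepsilon^{1/2}\big).$$

Indeed, freezing the amplitudes and dropping the region $|x-x_1|>\rho t$ each cost $O(r/t)$. The remainder in (B1) costs $O(1/t)$, the cell average $O(1/r)$, and the shift of $\tilde A_2$ costs $O(r^{-1/2})$.

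Summing against $(N_0)_{mn}$ produces the kernel values $N_0(k_a,k_b)$. By (1),

$$N_0(k,k')=[v(k)-v(k')]\left[\frac{(g_r-g_l)(k')}{e^{i(k-k')}-1}+K(k,k')\right].$$

Since $v(k_a)=v(k_b)$, the terms with $a\ne b$ vanish, while $N_0(k_a,k_a)=i|v_a'|J_a$. Thus, in trace norm,

$$S_0(r)=\sum_a\frac{iJ_a}{2\pi}\,|V_ae_1\rangle\langle V_ae_2|+O(\varepsilon^{1/2}).$$

By (B3) and (B4), $BV_ae_1=V_aB_ae_1+O(\varepsilon^\nu)$. The operator $V_a^\dagger V_a$ averages over cells of length $1/r$ and multiplies by $\zeta^2$. The endpoints of $I_2$ are cell boundaries, so $\|V_a^\dagger V_ae_2-e_2\|\le c\varepsilon$. Hence

$$\mathrm{Tr}[BS_0(r)]=\sum_a\frac{iJ_a}{2\pi}\langle e_2|B_a|e_1\rangle+O(\varepsilon^\nu),$$

which proves the first line of (21).

## References

[1] J. Eisert, M. Cramer and M. B. Plenio, Rev. Mod. Phys. **82**, 277 (2010).

[2] M. M. Wolf, F. Verstraete, M. B. Hastings and J. I. Cirac, Phys. Rev. Lett. **100**, 070502 (2008).

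[3] G. Vidal and R. F. Werner, Phys. Rev. A **65**, 032314 (2002).

[4] H. Shapourian, K. Shiozaki and S. Ryu, Phys. Rev. B **95**, 165101 (2017).

[5] H. Shapourian and S. Ryu, Phys. Rev. A **99**, 022310 (2019).

[6] R. Matsuda and Z. Gong, arXiv:2507.20947.

[7] Y. Ogata, Phys. Rev. E **66**, 016135 (2002); W. H. Aschbacher and C.-A. Pillet, J. Stat. Phys. **112**, 1153 (2003).

[8] V. Eisler and Z. Zimborás, Phys. Rev. A **89**, 032321 (2014).

[9] M. Kormos and Z. Zimborás, arXiv:1612.04837.

[10] V. Eisler, *Entanglement negativity in a nonequilibrium steady state*, arXiv:2212.08499.

[11] S. Fraenkel and M. Goldstein, arXiv:2310.16901 and arXiv:2404.10822.

[12] M. Hoogeveen and B. Doyon, arXiv:1412.7568.

[13] J. Dubail, J.-M. Stéphan, J. Viti and P. Calabrese, SciPost Phys. **2**, 002 (2017).

[14] M. Gruber and V. Eisler, arXiv:2001.06274.

[15] O. Gamayun, O. Lychkovskiy and J.-S. Caux, arXiv:1911.01926.

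[16] E. Vicari, Phys. Rev. A **85**, 062324 (2012).

[17] H. J. Landau and H. Widom, J. Math. Anal. Appl. **77**, 469 (1980).

[18] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I*, Sec. VIII.7.

[19] J. Eisert, V. Eisler and Z. Zimborás, Phys. Rev. B **97**, 165123 (2018).

[20] H. Widom, Adv. Math. **21**, 1 (1976); A. Böttcher and B. Silbermann, *Analysis of Toeplitz Operators*, Ch. 10.

[21] W. Choi, M. Knap and F. Pollmann, arXiv:2310.20566.

[22] V. Eisler and Z. Zimborás, New J. Phys. **17**, 053048 (2015).

[23] C. P. Herzog and Y. Wang, arXiv:1601.00678.

[24] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Theorems 7.7.1 and 7.7.5.

[25] R. S. Strichartz, J. Math. Mech. **16**, 1031 (1967).
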